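\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{Vertex lower bounds for cut sparsifiers in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{mimicking network} for an edge-weighted graph with $k$ terminals is a graph on the same terminals in which every bipartition of the terminals has the same minimum cut value. Karpov, Pilipczuk, and Zych-Pawlewicz [IPEC 2017] found planar graphs whose mimicking networks need $2^{k-2}$ edges. This forces $\Omega(2^{k/2})$ vertices in an arbitrary mimicking network and $\Omega(2^k)$ vertices in a planar one. The rank method behind their proof cannot give more in either case.

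We go beyond both limits. Our main result is that some planar graphs require $\Omega(2^k)$ \emph{vertices} in every mimicking network, planar or not. We also show that some planar graphs require $\Omega(k2^k)$ vertices in every planar mimicking network, and in particular in every mimicking minor. Thus the size of a planar mimicking network cannot be bounded linearly in the number of cut values it encodes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many computations on a large network concern only a few of its vertices. It then pays to replace the network, once and for all, by a small one that looks the same from these vertices. We study how small the replacement can be when the network is planar and its minimum cuts must be kept exactly.

Let $G$ be an undirected graph with nonnegative edge weights and a set $Q$ of $k$ terminals. For $U\subseteq V(G)$, let $\delta(U)$ be the set of edges with exactly one end in $U$, and let $d(U)$ be their total weight. An \emph{$S$-cut} is a set $U$ with $U\cap Q=S$, and $f(S)$ is the minimum of $d(U)$ over all $S$-cuts. A \emph{mimicking network} for $G$ is an edge-weighted graph with the same terminals and the same function $f$. The notion is due to Hagerup, Katajainen, Nishimura, and Ragde~\cite{HKNR}, who showed that $2^{2^k}$ vertices always suffice.

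For planar $G$, Krauthgamer and Rika constructed mimicking networks with $\Oh(k^24^k)$ vertices~\cite{KR13}, and later with $\Oh(k4^k)$ vertices~\cite{KR20}. These networks are minors of $G$, and so they are planar. In the other direction, Karpov, Pilipczuk, and Zych-Pawlewicz~\cite{KPZ} gave planar graphs for which every mimicking network has at least $2^{k-2}$ edges. To our knowledge, this is the strongest lower bound for planar graphs in the literature.

The proof in~\cite{KPZ} uses the rank method of~\cite{KR13}; see also~\cite{KhanR}. This method counts the independent parameters among the $2^{k-1}-1$ cut values, and concludes that each of them needs an edge. It has two limitations. First, $2^{k-1}$ edges fit on about $2^{k/2}$ vertices, so the method says much less about the number of vertices, which is the measure used in the upper bounds. This difficulty was already noted in~\cite{KR13}. Second, even for planar mimicking networks, it cannot certify a size larger than the number of cuts.

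\paragraph{Our results.}
Our main theorem raises the lower bound on the number of vertices from $\Omega(2^{k/2})$ to $\Omega(2^k)$.

\begin{theorem}\label{thm:main}
For every $k\ge 2$ there is a planar graph with $k$ terminals and integer edge weights bounded by $2^{\Oh(k)}$, all of whose mimicking networks have at least $2^{k-11}$ vertices.
\end{theorem}

The rank method relies on generic weights. We instead choose weights for which many cut inequalities are tight, and use these equalities to find all cells of a large grid inside an arbitrary mimicking network.

Our second theorem concerns planar mimicking networks, the kind produced in~\cite{KR13,KR20}.

\begin{theorem}\label{thm:planar}
There are edge-weighted planar graphs with $k$ terminals, all of whose planar mimicking networks have $\Omega(k2^k)$ vertices.
\end{theorem}

We do not close the gap to $\Oh(k4^k)$, and whether the true base of the exponent is $2$ remains open. For the number of edges of a non-planar mimicking network, we do not improve on~\cite{KPZ}.

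\paragraph{Related work.}
If all terminals lie on one face, then $\Oh(k^2)$ vertices suffice~\cite{GHP}; bounds in terms of the number of terminal faces appear in~\cite{KR20}. If a factor $1+\varepsilon$ may be lost, planar graphs have cut sparsifiers of size near-linear in $k$~\cite{CT}, and these can be computed in near-linear time~\cite{FGMPP}. Grids were used for quadratic lower bounds on the number of edges of mimicking networks~\cite{KR13} and on the size of distance-preserving minors~\cite{KNZ}. Both of our constructions borrow from~\cite{KPZ} the layout with two poles and a heavy path through each remaining terminal.

\medskip
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:planar} that of Theorem~\ref{thm:planar}.

\section{Lower bound for arbitrary mimicking networks}\label{sec:main}

We use the standard inequalities
\[
d(A\cap B)+d(A\cup B)\le d(A)+d(B),\qquad d(A\setminus B)+d(B\setminus A)\le d(A)+d(B).
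\]
They imply that there is a unique inclusion-minimal minimum $S$-cut $W_S$, that $W_S\subseteq W_{S'}$ if $S\subseteq S'$, and that $W_S\cap W_{S'}=\emptyset$ if $S\cap S'=\emptyset$.

Our graph consists of a grid and two \emph{decoders}, which let a few terminals control exponentially many boundary vertices of the grid. The decoders, as well as the graph of Section~\ref{sec:planar}, have the following form.

\begin{definition}
A \emph{globe} has terminals $n,s,t_1,\dots,t_m$, where $m\ge3$, and internally disjoint $n$--$s$ paths $\pi_1,\dots,\pi_m$ with $t_i\in\pi_i$, called \emph{meridians}. It also has weighted \emph{links}, each joining inner vertices of two cyclically consecutive meridians. All meridian edges have a weight $\Lambda_0$ larger than the total weight of the links. We draw the meridians vertically on a cylinder capped by $n$ in the north and $s$ in the south, and draw the links as straight segments. Every crossing point becomes a vertex, and each piece of a link inherits its weight.
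\end{definition}

A globe is planar. For an \emph{address} $x\in\{0,1\}^m$, let $S_x=\{n\}\cup\{t_i:x_i=1\}$. An \emph{$x$-selection} consists of a nonempty proper initial segment of each meridian $\pi_i$, containing $t_i$ if and only if $x_i=1$. Its \emph{cost} is the total weight of the links with exactly one selected end.

\begin{claim}\label{clm:globe}
In a globe, $f(S_x)$ equals $m\Lambda_0$ plus the minimum cost of an $x$-selection. Every minimum $S_x$-cut meets the meridians in an $x$-selection of minimum cost.
\end{claim}
\begin{proof}
Given a selection, mark the midpoint of the meridian edge leaving each selected segment, and join consecutive marks by straight segments. The vertices strictly north of this closed curve form an $S_x$-cut. It cuts one edge of every meridian, one piece of every link with exactly one selected end, and nothing else. In particular, $f(S_x)<(m+1)\Lambda_0$. Hence a minimum $S_x$-cut cuts every meridian once and induces a selection. It also cuts a piece of every link whose ends it separates.
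\end{proof}

The decoder is a variant of the primal graph of~\cite{KPZ}.

\begin{lemma}\label{lem:decoder}
For $h\ge3$ there is a connected plane graph with a set $X$ of $h+2$ terminals, positive integer weights bounded by $2^{\Oh(h)}$, and \emph{outputs} $o_1,\dots,o_{2^h}$ in this order on one face, with the following property. For every $0\le r\le2^h$ there is $X_r\subseteq X$ such that the outputs in every minimum $X_r$-cut are exactly $o_1,\dots,o_r$.
\end{lemma}
\begin{proof}
Take a globe with $h$ meridians, where $\pi_i$ has inner vertices $v_{i,1},\dots,v_{i,2^i-1}$ from north to south, and $t_i=v_{i,2^{i-1}}$. For $i<h$, link every $v_{i,r}$ to $v_{i+1,r}$ and to $v_{i+1,r+2^i}$ with weight $3^{h-i}$. The outputs are $n,v_{h,1},\dots,v_{h,2^h-1}$.

Let $p_i$ be the number of inner vertices of $\pi_i$ in an $x$-selection of minimum cost. Then $p_1=x_1$. The number of links between $\pi_i$ and $\pi_{i+1}$ with exactly one selected end is
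\[
|p_{i+1}-p_i-2^ix_{i+1}|+\begin{cases}p_i&\text{if }x_{i+1}=0,\\ 2^i-1-p_i&\text{if }x_{i+1}=1.\end{cases}
\]
If $p_{i+1}\ne p_i+2^ix_{i+1}$, then moving $p_{i+1}$ one step towards this value gives another $x$-selection. This saves $3^{h-i}$ and costs at most $2\cdot3^{h-i-1}$ on the links to the next meridian, a contradiction. Hence $p_h=\sum_i2^{i-1}x_i$. By Claim~\ref{clm:globe}, for $r\ge1$ we can take $X_r=S_x$ with $\sum_i2^{i-1}x_i=r-1$. Finally, let $X_0=\emptyset$.
\end{proof}

We can now build the graph $G$; see Figure~\ref{fig:G}. Let
\[
M=2^{h-1},\qquad T=M^2+M,\qquad \Lambda=3T.
\]
Take the grid with vertices $(i,j)$, $0\le i,j\le M+1$, where $i$ is the row and $j$ is the column. The edges of its outer cycle, the \emph{frame}, have weight $\Lambda$. The edges along rows $1,\dots,M$ have weight $M$, and those along columns $1,\dots,M$ have weight $1$. Let $Z$ be the set of the four corners, and let
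\[
Z_A=\{(0,0),(0,M+1)\},\quad Z_B=\{(0,0),(M+1,0)\},\quad Z_N=\{(0,0),(M+1,M+1)\}.
\]
Add two copies of the decoder, with terminal sets $X$ and $Y$, and multiply their weights by $T+1$. Let $Y_r$ be the copy of $X_r$, and let $\kappa_r$ be the weight of a minimum $X_r$-cut in the scaled decoder. Join the $2M$ outputs, in order, to
\begin{align*}
&(1,0),\dots,(M,0),\ (M+1,1),\dots,(M+1,M)&&\text{for the first decoder,}\\
&(0,1),\dots,(0,M),\ (1,M+1),\dots,(M,M+1)&&\text{for the second decoder.}
\end{align*}
Each new edge extends an inner row or column and gets its weight, $M$ or $1$. We call the extended rows and columns \emph{lines}. Every line joins the two decoders, and the weights of the $2M$ lines sum to $T$. Let $\lambda_r$ and $\rho_r$ be the total weights of the lines at the first $r$ outputs of the first and second decoder, respectively. For $0\le a\le M$ we have
\[
\lambda_a=aM,\qquad\lambda_{M+a}=M^2+a,\qquad\rho_a=a,\qquad\rho_{M+a}=M+aM.
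\]
The graph $G$ is planar, and its terminal set $Q=X\cup Y\cup Z$ has size $2h+8$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.5]
\draw[line width=2.6pt] (0,0) rectangle (4,4);
\foreach \i in {1,2,3}{
  \draw[line width=1.2pt] (-1,\i)--(5,\i);
  \draw (\i,-1)--(\i,5);
}
\draw[fill=black!10] (-1,3.5)--(-1,-1)--(3.5,-1)--(3.5,-2.2)--(-2.2,-2.2)--(-2.2,3.5)--cycle;
\draw[fill=black!10] (0.5,5)--(5,5)--(5,0.5)--(6.2,0.5)--(6.2,6.2)--(0.5,6.2)--cycle;
\node at (-1.6,-1.6) {$X$};
\node at (5.6,5.6) {$Y$};
\foreach \x in {0,4}{\foreach \y in {0,4}{\fill (\x,\y) circle (0.25);}}
\node[above left] at (0,4) {$(0,0)$};
\end{tikzpicture}
\caption{A sketch of $G$. The decoders are shaded, and thicker edges are heavier.}\label{fig:G}
\end{figure}

\begin{claim}\label{clm:values}
The function $f$ of $G$ has the following properties.
\begin{enumerate}[(i)]
\item $f(X)=f(Y)=T$ and $f(X\cup Y)=2T$.
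\item $f(X_r)\ge\kappa_r+\lambda_r$ and $f(X\setminus X_r)\ge\kappa_r+T-\lambda_r$. The same holds for $Y$, with $\rho_r$ in place of $\lambda_r$.
\item Both $f(Z_A\cup Y)$ and $f(Z_B\cup X)$ are at least $2\Lambda+T$. Moreover,
\[
f(Z_A\cup X)\ge2\Lambda+T+2M,\qquad f(Z_B\cup Y)\ge2\Lambda+T+2M^2.
\]
\item $f(X\cup Y\cup\{z\})\ge2\Lambda+2T$ for every $z\in Z$.
\item For $0\le a,a'\le M$,
\begin{align*}
f(X_a\cup Z_A\cup Y_{M+a'})&\le\kappa_a+\kappa_{M+a'}+2\Lambda+M+M|a-a'|,\\
f(X_{M+a}\cup Z_B\cup Y_{a'})&\le\kappa_{M+a}+\kappa_{a'}+2\Lambda+M^2+|a-a'|.
\end{align*}
\item For $1\le a\le M$,
\[
f\bigl(X_a\cup Z_N\cup(Y\setminus Y_{M+a-1})\bigr)\ge\kappa_a+\kappa_{M+a-1}+4\Lambda+T.
\]
\end{enumerate}
\end{claim}
\begin{proof}
For the upper bounds in (i), take the vertex sets of the decoders. For (v), combine minimum cuts in the decoders with the grid vertices $\{(i,j):i\le a\}$ and $\{(i,j):j\le a\}$, respectively.

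For the lower bounds, let $U$ be a minimum cut. Because of the factor $T+1$, it restricts to a minimum cut in each decoder. This accounts for the terms $\kappa_r$ and determines which ends of lines belong to $U$. We may assume that $U$ cuts one edge on each side of the frame whose corners it separates, and no other frame edge, since one more such edge already gives the claimed bound.

In (i) and (ii) the frame is outside $U$. In (iv) the two sides not containing $z$ are outside $U$. In these cases every line has an inner vertex outside $U$, so it is cut at least once for each of its ends in $U$.

In (iii) every line has exactly one end in $U$. For $Z_A\cup X$, row $0$ is inside $U$ and row $M+1$ is outside, so every extended column is cut at least three times. For $Z_B\cup Y$, the same holds for the extended rows.

In (vi), extended row $i$ has its left end in $U$ if and only if $i\le a$, and its right end in $U$ if and only if $i\ge a$. The extended columns have both ends outside $U$. The rows other than $a$ contribute at least $(M-1)M$. Either row $a$ is cut twice, or it lies in $U$ and every column is cut twice. Both cases contribute a further $2M$, and $(M-1)M+2M=T$.
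\end{proof}

For the rest of this section, let $H$ be any mimicking network for $G$. In $H$, let $K=W_X$, $K'=W_Y$, and $R=V(H)\setminus(K\cup K')$. The sets $K$ and $K'$ are disjoint, and by Claim~\ref{clm:values}(i) no edge of positive weight joins them. For $C\subseteq R$, let $\lambda(C)$ and $\rho(C)$ be the weights of the edges from $C$ to $K$ and to $K'$. These are measures on $R$, each of total mass $T$. We write $\delta_R$ and $d_R$ for cuts in $H[R]$.

For $S\subseteq X$, let $g_S(C)$ be the minimum, over $U\subseteq K$ with $U\cap X=S$, of the weight of the edges of $\delta(U\cup C)$ that have an end in $K$. Define $g'_{S'}$ for $S'\subseteq Y$ in the same way, using $K'$. For $Z'\subseteq Z$ we then have
\begin{equation}\label{eq:split}
f(S\cup Z'\cup S')=\min\{g_S(C)+d_R(C)+g'_{S'}(C): C\subseteq R,\ C\cap Z=Z'\}.
\end{equation}
The function $g_S$ is submodular, being a partial minimum of a cut function. By definition,
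\begin{equation}\label{eq:lip}
|g_S(C)-g_S(C')|\le\lambda(C\sd C'),\qquad g_{X\setminus S}(R\setminus C)=g_S(C),\qquad g_S(\emptyset)\ge f(S).
\end{equation}
Comparing $C$ with $\emptyset$ and with $R$, and using Claim~\ref{clm:values}(ii), we obtain
\begin{equation}\label{eq:g}
g_{X_r}(C)\ge\kappa_r+|\lambda(C)-\lambda_r|.
\end{equation}
The same statements hold for $g'$, $Y$, and $\rho$.

We first recover the horizontal and vertical cuts of the grid inside $H$.

\begin{lemma}\label{lem:chains}
There are chains $A_0\subseteq\dots\subseteq A_M$ and $B_0\subseteq\dots\subseteq B_M$ of subsets of $R$ such that $A_a\cap Z=Z_A$, $B_b\cap Z=Z_B$, and
\begin{align*}
d_R(A_a)&=2\Lambda+M,&\lambda(A_a)&=aM,&\rho(A_a)&=M+aM,\\
d_R(B_b)&=2\Lambda+M^2,&\lambda(B_b)&=M^2+b,&\rho(B_b)&=b.
\end{align*}
Moreover, $g_{X_a}(A_a)=\kappa_a$ and $g'_{Y_{M+a}}(A_a)=\kappa_{M+a}$.
\end{lemma}
\begin{proof}
Consider sets $C\subseteq R$ with $C\cap Z=Z_A$. Put $\varepsilon(C)=d_R(C)-2\Lambda-M$ and $\sigma=\rho-\lambda$. We have $g_\emptyset(C)\le\lambda(C)$ and $g_X(C)\le T-\lambda(C)$, and likewise for $g'$. Hence \eqref{eq:split} and the two bounds for $Z_A$ in Claim~\ref{clm:values}(iii) give
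\begin{equation}\label{eq:eps}
\varepsilon(C)\ge|\sigma(C)-M|.
\end{equation}
Let $A_a$ attain the minimum in \eqref{eq:split} for $X_a\cup Z_A\cup Y_{M+a}$. By \eqref{eq:g}, \eqref{eq:eps}, and Claim~\ref{clm:values}(v) with $a'=a$, the set $A_a$ has all the claimed values. It remains to make these sets nested.

By submodularity and \eqref{eq:g},
\[
g_{X_a}(C)+\kappa_a\ge g_{X_a}(C\cap A_a)+g_{X_a}(C\cup A_a)\ge2\kappa_a+\lambda(C\sd A_a).
\]
Similarly, $g'_{Y_{M+a'}}(C)\ge\kappa_{M+a'}+\rho(C\sd A_{a'})$. So for $a<a'$, Claim~\ref{clm:values}(v) yields a set $C$ with
\begin{equation}\label{eq:off}
\lambda(C\sd A_a)+\varepsilon(C)+\rho(C\sd A_{a'})\le M(a'-a).
\end{equation}
For $A\in\{A_a,A_{a'}\}$ we have $\varepsilon(A)=0$ and $\sigma(A)=M$. Thus, by submodularity and \eqref{eq:eps},
\[
\varepsilon(C)\ge\varepsilon(C\cap A)+\varepsilon(C\cup A)\ge|\sigma(A\setminus C)|+|\sigma(C\setminus A)|\ge|\rho(C\sd A)-\lambda(C\sd A)|.
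\]
Substituting this into \eqref{eq:off}, once for each choice of $A$, shows that both $\rho(A_a\sd A_{a'})$ and $\lambda(A_a\sd A_{a'})$ are at most $M(a'-a)$. Both measures grow by exactly this amount from $A_a$ to $A_{a'}$, so both vanish on $A_a\setminus A_{a'}$.

Now replace each $A_a$ by $A_0\cup\dots\cup A_a$. This changes neither measure, and by \eqref{eq:lip} it does not change $g$ or $g'$. It also keeps $\varepsilon=0$, because the zeros of a nonnegative submodular function are closed under union.

The sets $B_b$ come from the same argument with $Z_B$, the terminal sets $X_{M+b}$ and $Y_b$, and $\varepsilon(C)=d_R(C)-2\Lambda-M^2$. In this case Claim~\ref{clm:values}(iii) gives $\varepsilon(C)\ge|\sigma(C)+M^2|$, and the right-hand side of \eqref{eq:off} becomes $b'-b$.
\end{proof}

Set $A_{-1}=B_{-1}=\emptyset$ and $A_{M+1}=B_{M+1}=R$. For $0\le i,j\le M+1$, call $A_i\setminus A_{i-1}$ \emph{row $i$} of $H$, call $B_j\setminus B_{j-1}$ \emph{column $j$} of $H$, and let the \emph{cell} $R_{ij}$ be their intersection. Each corner $(i,j)\in Z$ lies in $R_{ij}$. The next lemma says that the edges between cells resemble those of the grid, except that they may jump over cells.

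\begin{lemma}\label{lem:cells}
Every edge of $H[R]$ of positive weight has both ends in one row or both ends in one column. Moreover, the following hold for $0\le a,b\le M$.
\begin{enumerate}[(i)]
\item The edges of $\delta_R(A_a)$ within column $j$ weigh $\Lambda$ in total if $j\in\{0,M+1\}$, and $1$ otherwise.
\item The edges of $\delta_R(B_b)$ within row $i$ weigh $\Lambda$ in total if $i\in\{0,M+1\}$, and $M$ otherwise.
\item $\lambda(A_a\setminus B_b)=\rho(B_b\setminus A_a)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=A_a$, $B=B_b$, and $\mu=\lambda+\rho$. The sets $A$ and $B$ divide $R$ into four parts, each containing one corner. By \eqref{eq:split} and Claim~\ref{clm:values}(iv), each part $C$ satisfies
\begin{equation}\label{eq:corner}
d_R(C)\ge2\Lambda+\mu(C).
\end{equation}
The four right-hand sides sum to $8\Lambda+2T=2d_R(A)+2d_R(B)$. The left-hand sides sum to twice the weight of $\delta_R(A)\cup\delta_R(B)$. Hence \eqref{eq:corner} is an equality for all four parts, and $\delta_R(A)\cap\delta_R(B)$ has weight zero. As $a$ and $b$ are arbitrary, the first assertion follows.

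The edges of $\delta_R(A)$ inside $B$ have total weight
\[
\tfrac12\bigl(d_R(A\cap B)+d_R(B\setminus A)-d_R(B)\bigr)=\tfrac12\bigl(4\Lambda+\mu(B)-2\Lambda-M^2\bigr)=\Lambda+b.
\]
Together with $d_R(A)=2\Lambda+M$, this gives (i). In the same way, the edges of $\delta_R(B)$ inside $A$ weigh $\Lambda+aM$, which gives (ii). Finally,
\[
4\Lambda+\mu(A\sd B)=d_R(A\setminus B)+d_R(B\setminus A)\le d_R(A)+d_R(B)=4\Lambda+T,
\]
whereas $\lambda(B\setminus A)+\rho(A\setminus B)\ge\lambda(B)-\lambda(A)+\rho(A)-\rho(B)=T$. This proves (iii).
\end{proof}

We now exclude the jumps. This is where we need a single row to be as heavy as all inner columns together.

\begin{claim}\label{clm:nonempty}
The cell $R_{aj}$ is nonempty for all $1\le a,j\le M$.
\end{claim}
\begin{proof}
Fix $a$, and let $\nu$ be the number of nonempty cells among $R_{a1},\dots,R_{aM}$. Consider
\[
N=\bigcup_{i<a}R_{i0}\ \cup\ (A_a\setminus A_{a-1})\ \cup\ \bigcup_{i>a}R_{i,M+1}.
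\]
Then $N\cap Z=Z_N$. We bound $d_R(N)$ using Lemma~\ref{lem:cells}.

Within row $i$, the set $N$ cuts the edges of $\delta_R(B_0)$ if $i<a$, no edge if $i=a$, and the edges of $\delta_R(B_M)$ if $i>a$. These weigh $2\Lambda+(M-1)M$ in total. Columns $0$ and $M+1$ contribute $\Lambda$ each. Within any other column $j$, the cut edges have an end in $R_{aj}$ and belong to $\delta_R(A_{a-1})\cup\delta_R(A_a)$. They weigh at most $2$, and there are none if $R_{aj}$ is empty. Thus
\[
d_R(N)\le4\Lambda+(M-1)M+2\nu.
\]
Next, we have
\[
N\sd A_a\subseteq(A_a\setminus B_0)\cup(R\setminus B_M),\qquad (R\setminus N)\sd A_{a-1}\subseteq B_0\cup(B_M\setminus A_a).
\]
By Lemmas~\ref{lem:chains} and~\ref{lem:cells}(iii), $\lambda$ vanishes on the first set and $\rho$ on the second. So \eqref{eq:lip} gives $g_{X_a}(N)=\kappa_a$ and $g'_{Y\setminus Y_{M+a-1}}(N)=\kappa_{M+a-1}$. By \eqref{eq:split} and Claim~\ref{clm:values}(vi), it follows that $d_R(N)\ge4\Lambda+T$. Hence $\nu=M$.
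\end{proof}

For even $k=2h+8\ge14$, we conclude that $|V(H)|\ge M^2=2^{k-10}$. For odd $k\ge15$, add an isolated terminal to the graph for $k-1$; a mimicking network for the new graph also mimics the old one. For $k\le13$ the terminals alone give the bound. Theorem~\ref{thm:main} follows.

\section{Lower bound for planar mimicking networks}\label{sec:planar}

To gain a factor of $k$, we force $\Omega(k)$ disjoint grids with $\Omega(2^k)$ vertices each, all addressed by the same terminals. The graph $G$ is now a globe with $m=2\ell+17$ meridians, where $\ell\ge20$, so that $k=2\ell+19$. Indices of meridians and addresses are taken modulo $m$. We write $F(x)=f(S_x)$, and $\rev{y}$ for the reverse of a word $y$.

Call $v\in\{0,1\}^\ell$ \emph{good} if it has no prefix $\rev{y}zy$ with $|z|=8$ and $|y|\in\{2,12,22,\dots\}$. A random word has such a prefix with probability at most $2^{-2}+2^{-12}+\dots<1/2$. Hence at least $2^{\ell-1}$ words are good.

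Let $J$ be the set of multiples of $10$ in $[0,\ell/2]$; we call them \emph{centers}. For a center $j$, a good word $v$, and a bit $\sigma$ with complement $\bar\sigma$, let $x^{j,v,\sigma}$ be the cyclic word
\begin{equation}\label{eq:word}
\underset{a}{0}\ \ \underbrace{1\,0\,\rev{v}\,0\,1}_{\alpha}\ \ \underset{b}{0}\ \ \underbrace{1\,0\,1\,\sigma\,\bar\sigma\,v\,0\,1}_{\beta}\ \ \underset{e}{0}\ \ \underbrace{1\,0\,1}_{\gamma}
\end{equation}
of length $m$, placed so that $\sigma$ is at position $j$. The three marked positions $a<b<e$ depend only on $j$. So do the intervals $I^-$ and $I^+$ occupied by $\rev v$ and $v$. There are eight letters between $\rev v$ and $v$.

For every triple $(j,v,\sigma)$ we add a \emph{wire} $u$ with \emph{span} $[a,e]$. Put $u_i=x^{j,v,\sigma}_i$ for $a<i<e$, and $u_i=1/2$ for all other integers $i$. The wire is a path of links of weight $1$ from $t_a$ to $t_e$. For $a<i<e$, it has a vertex on $\pi_i$ at depth
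\[
\sum_{r\in\mathbb Z}10^{-|r|}u_{i+r}\in[u_i,u_i+2/9].
\]
Depth increases southwards, and every $t_i$ has depth $1/2$. Vertices at the same depth on a meridian are identified, and coinciding links are merged by adding their weights.

We also add all links $t_it_{i+1}$, with a weight $\Lambda_1$ larger than the total weight of all pieces of wires. Finally, we take $\Lambda_0>2^mB$, where $B$ is the total weight of the links. This completes the definition of $G$.

Four edge-disjoint paths show that $f(\{t_i\})\ge2\Lambda_0+2\Lambda_1$. The vertices of the link $t_it_{i+1}$ form a cut of weight less than $4\Lambda_0+3\Lambda_1$. Therefore
\begin{equation}\label{eq:adjacent}
f(\{t_i,t_{i+1}\})<f(\{t_i\})+f(\{t_{i+1}\}).
\end{equation}

Let $\alt_u(x)$ be the number of sign changes in the sequence $(x_i-u_i)_{a\le i\le e}$, ignoring zeros.

\begin{claim}\label{clm:alt}
$F(x)=m\Lambda_0+\Lambda_1\sum_{i=1}^m|x_i-x_{i+1}|+\sum_u\alt_u(x)$.
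\end{claim}
\begin{proof}
In any $x$-selection, the vertex of $u$ on $\pi_i$ is selected if $x_i>u_i$ and is not selected if $x_i<u_i$. With Claim~\ref{clm:globe}, this gives the lower bound.

For the upper bound, select on $\pi_i$ the vertices of depth less than $\sum_r10^{-|r|}x_{i+r}$. This is an $x$-selection. The vertex of $u$ on $\pi_i$ is selected if and only if
\[
\psi(i):=\sum_r10^{-|r|}(x_{i+r}-u_{i+r})>0.
\]
This holds also for $i\in\{a,e\}$, since the terms with $r\ne0$ contribute at most $2/9$ in absolute value. Let $i_0<i_1$ be consecutive positions of the span at which $x$ and $u$ differ. On $[i_0,i_1]$, the function $\psi$ is a linear combination of $10^i$ and $10^{-i}$, so $10^i\psi(i)$ is monotone. Hence this part of the wire is cut once if its ends are separated, and is not cut otherwise.
\end{proof}

Let $\Delta_iF(x)=F(x|_{x_i=1})-F(x|_{x_i=0})$. From now on, every word comes with the interval of positions that it occupies. A word $y=10\cdots01$ on $[c-1,c'+1]$ with $2\le c'-c\le m-3$ is called \emph{framed}. For such a word, let $y^0$ be the address that agrees with $y$ on $[c,c']$ and is zero elsewhere. Let $y^1$ be obtained from $y^0$ by setting positions $c$ and $c'$ to $1$. We call $y$ \emph{silent} if $\Delta_c\Delta_{c'}F(y^0)=0$.

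\begin{claim}\label{clm:diff}
For every triple $(j,v,\sigma)$, in the notation of \eqref{eq:word}:
\begin{enumerate}[(i)]
\item $\Delta_a\Delta_b\Delta_eF(x^{j,v,\sigma})\ne0$;
\item the framed words $\beta0\gamma$, $\beta1\gamma$, $\gamma0\alpha$, $\gamma1\alpha$, and $\alpha1101$ are silent.
\end{enumerate}
\end{claim}
\begin{proof}
We use Claim~\ref{clm:alt}. The terms $|x_i-x_{i+1}|$ contribute to none of these differences. For a wire $u'$, a position with $x_i\ne u'_i$ splits the count of sign changes into two independent parts. Hence $\Delta_c\Delta_{c'}\alt_{u'}(x)=0$ unless one of the two closed arcs between $c$ and $c'$ lies in the span of $u'$, and $x$ agrees with $u'$ on the interior of that arc.

Suppose that $u'$ has center $j'>j$. Then $I^-$ contains the three positions outside the span of $u'$. On $I^+$, the wire $u'$ reads a nonzero word with a prefix $\rev yzy$, where $|z|=8$ and $|y|=j'-j-8$. This word is neither $v$ nor $0^\ell$. If $j'<j$, the same holds with $I^-$ and $I^+$ exchanged and $I^-$ read backwards. For the pair $a,b$ in (i), and for each pair $c,c'$ in (ii), one arc contains $I^-$ in its interior and the other contains $I^+$. The address in question reads $\rev v$ or $0^\ell$ on $I^-$, and $v$ or $0^\ell$ on $I^+$. So wires with centers other than $j$ contribute nothing.

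Now consider the wires with center $j$. For the first four words in (ii), one of $c,c'$ is outside their span. For the last word, the arc within the span contains $b$ in its interior, where the address has $1$ and these wires have $0$. This proves (ii).

In (i), the pair $a,e$ shows that only the wire $u$ of $(j,v,\sigma)$ can contribute. As the three marked letters vary, $\alt_u$ equals $|x_a-x_e|$ when $x_b=0$, and $2-x_a-x_e$ when $x_b=1$. Its third difference is $2$.
\end{proof}

Let $H$ be a planar mimicking network for $G$, embedded in the sphere, and write $W_x$ for the set $W_{S_x}$ in $H$. We begin by finding meridians in $H$. The sum and difference of two flows used below is a classical device for two-commodity flows~\cite{Sak}.

\begin{lemma}\label{lem:meridians}
After contracting all edges that lie in no $\delta(W_x)$, the graph $H$ contains $n$--$s$ paths $P_1,\dots,P_m$, where $P_i$ consists of an $n$--$t_i$ path $P_i^n$ and a $t_i$--$s$ path $P_i^s$, such that:
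\begin{enumerate}[(i)]
\item every $W_x$ meets every $P_i$ in an initial segment;
\item $\bigcup_iP_i^n$ and $\bigcup_iP_i^s$ are trees that meet exactly in $t_1,\dots,t_m$, and these are leaves of both;
\item the paths appear in the cyclic order $P_1,\dots,P_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first work before the contraction. By Gale's theorem~\cite{Gale}, supplies at the terminals that sum to zero can be routed if and only if the net supply of each $S\subseteq Q$ is at most $f(S)$. Thus $G$ and $H$ can route the same supplies. In particular, $H$ has a flow $\phi_1$ that sends $m\Lambda_0$ from $n$ to $s$. It also has a flow $\phi_2$ in which $n$ and $s$ each supply $m\Lambda_0$ and each $t_i$ absorbs $2\Lambda_0$.

The flow $(\phi_1+\phi_2)/2$ sends $\Lambda_0$ from $n$ to each $t_i$, and $(\phi_1-\phi_2)/2$ sends $\Lambda_0$ from each $t_i$ to $s$. On every edge their absolute values sum to $\max(|\phi_1|,|\phi_2|)$, so they are feasible together. Decompose both into paths, discarding cycles. For each $x$, paths of total value $m\Lambda_0$ start in $W_x$ and end outside it. So the paths that ever enter $W_x$ from outside have total value at most $F(x)-m\Lambda_0\le B$. Since $\Lambda_0>2^mB$, for every $i$ there are an $n$--$t_i$ path and a $t_i$--$s$ path that enter no $W_x$.

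Now contract, and direct an edge from $z$ to $z'$ if no $W_x$ contains $z'$ but not $z$. Every directed edge leaves some $W_x$ and enters none, so there is no directed cycle. Choose directed paths $P_i^n$ that form an out-tree from $n$, and directed paths $P_i^s$ that form an in-tree to $s$. Then (i) holds. For $i\ne i'$, a common vertex of $P_i^n$ and $P_{i'}^s$ would give a directed walk from $t_{i'}$ to $t_i$. This is impossible, since some $W_x$ contains $t_i$ but not $t_{i'}$. This proves (ii).

By \eqref{eq:adjacent}, the set $U=W_{\{t_i,t_{i+1}\}}$ of the original network contains a $t_i$--$t_{i+1}$ path. Let $r\notin\{i,i+1\}$, let $x$ be the address whose only $1$ is at position $r$, and let $\bar x$ be its complement. Then $U\cap W_x=\emptyset$ and $U\subseteq W_{\bar x}$, whereas $P_r^n\subseteq W_x$ and $P_r^s\cap W_{\bar x}=\emptyset$. So the image of this path avoids every such $P_r$. Hence $P_i$ and $P_{i+1}$ are consecutive in the cyclic order, which proves (iii).
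\end{proof}

From now on, $H$ is the contracted graph. The contraction preserves $F$, and the sets $W_x$ remain the inclusion-minimal minimum cuts.

The union of the two trees has one face between $P_i$ and $P_{i+1}$ for each $i$. The \emph{sector} $H_i$ consists of $P_i$, $P_{i+1}$, and everything drawn in this face. Each tree edge keeps its weight in one of the sectors containing it, and has weight zero in the others. Let $d_i$ be the cut function of $H_i$. The paths $P_i$ through any given vertex have cyclically consecutive indices. Therefore sets $U_i\subseteq V(H_i)$ such that $U_{i-1}$ and $U_i$ agree on $P_i$ for all $i$ combine into a single cut, of weight $\sum_id_i(U_i)$.

Let $\Pi_i$ be the chain of nonempty proper initial segments of $P_i$. Let $\Pi_i^1$ consist of the segments that contain $t_i$, and $\Pi_i^0$ of the others. Fix $\Theta$ larger than the total weight of $H$. For $p\in\Pi_i$ and $q\in\Pi_{i+1}$, put
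\[
D_i(p,q)=\min_{U\subseteq V(H_i)}\Bigl(d_i(U)+\Theta\,|(U\cap P_i)\sd p|+\Theta\,|(U\cap P_{i+1})\sd q|\Bigr).
\]
The penalty terms keep $D_i$ finite when $P_i$ and $P_{i+1}$ overlap. By the previous paragraph and Lemma~\ref{lem:meridians}(i),
\begin{equation}\label{eq:cyclic}
F(x)=\min\Bigl\{\sum_{i=1}^mD_i(p_i,p_{i+1}): p_i\in\Pi_i^{x_i}\Bigr\},
\end{equation}
and $p_i=W_x\cap P_i$ attains the minimum. Submodularity gives the Monge inequality, familiar from shortest paths in planar graphs~\cite{FR}:
\begin{equation}\label{eq:monge}
D_i(p\cap p',q\cap q')+D_i(p\cup p',q\cup q')\le D_i(p,q)+D_i(p',q').
\end{equation}

For a word $y$ on an integer interval $[r,r']$ with $r<r'$, and for $p_r\in\Pi_r$ and $p_{r'}\in\Pi_{r'}$, let
\[
D_y(p_r,p_{r'})=\min\Bigl\{\sum_{r\le i<r'}D_i(p_i,p_{i+1}): p_i\in\Pi_i^{y_i}\text{ for }r<i<r'\Bigr\}.
\]
The interval may have more than $m$ positions, in which case all $p_i$ are still chosen independently. The function $D_y$ also satisfies \eqref{eq:monge}.

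\begin{definition}
The word $y$ \emph{splits} if $D_y(p,q)$ has the form $\xi(p)+\eta(q)$ on $\Pi_r^{y_r}\times\Pi_{r'}^{y_{r'}}$.
\end{definition}

If a contiguous subword of $y$ splits, then so does $y$, because the choices on the two sides of that subword do not interact. The next lemma gives two other reasons for a word to split.

\begin{lemma}\label{lem:test}
A framed word $y$ on $[c-1,c'+1]$ splits in each of the following cases:
\begin{enumerate}[(i)]
\item $y$ is silent;
\item for some $c\le j<c'$, the sector $H_j$ has no $P_j$--$P_{j+1}$ path inside $W_{y^1}\setminus W_{y^0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E=D_{y_c\cdots y_{c'}}$. We first find minimizers $p^0\subseteq p^1$ of \eqref{eq:cyclic} for $y^0$ and $y^1$ such that
\begin{equation}\label{eq:box}
E(p^1_c,p^0_{c'})+E(p^0_c,p^1_{c'})\le E(p^0_c,p^0_{c'})+E(p^1_c,p^1_{c'}).
\end{equation}
Note that the restriction of a minimizer to an interval of at most $m$ positions is optimal for its two end values.

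In case (i), let $q$ and $q'$ be minimizers for the addresses obtained from $y^0$ by setting position $c$, respectively $c'$, to $1$. Put $p^0_i=q_i\cap q'_i$ and $p^1_i=q_i\cup q'_i$. These vectors are feasible for $y^0$ and $y^1$. Since $y$ is silent, they are optimal and \eqref{eq:monge} is an equality in every sector. Summing over $c\le i<c'$ gives \eqref{eq:box}.

In case (ii), let $p^0$ and $p^1$ be the traces of $W_{y^0}$ and $W_{y^1}$. Let $U^0$ and $U^1$ be the restrictions of these cuts to $H_j$. Let $K$ be the union of the components of $H_j[U^1\setminus U^0]$ that meet $P_j$, and let $K'$ be the union of the others. Then $K$ avoids $P_{j+1}$, and
\[
d_j(U^0\cup K)+d_j(U^0\cup K')=d_j(U^0)+d_j(U^1)=D_j(p^0_j,p^0_{j+1})+D_j(p^1_j,p^1_{j+1}).
\]
So exchanging $p^0$ and $p^1$ on $[j+1,c']$ does not increase their total cost on $[c,c']$. This again gives \eqref{eq:box}.

By the Monge inequality, all adjacent second differences of $E$ are nonpositive. By \eqref{eq:box}, their sum over the box $[p^0_c,p^1_c]\times[p^0_{c'},p^1_{c'}]$ is nonnegative. So they vanish there, and $E(p,q)=\xi(p)+\eta(q)$ on this box for some $\xi$ and $\eta$.

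Now fix $q_{c-1}\in\Pi^1_{c-1}$ and $q_{c'+1}\in\Pi^1_{c'+1}$, and let $(q_i)$ attain $D_y(q_{c-1},q_{c'+1})$. The address $y^0$ is zero at $c-1$ and $c'+1$, so the sequence $(q_i\cap p^0_i)$ has the same ends as $p^0$. It therefore costs at least as much as $p^0$ on this interval. By \eqref{eq:monge}, the sequence $(q_i\cup p^0_i)$ also attains $D_y(q_{c-1},q_{c'+1})$. Its values at $c$ and $c'$ belong to $\Pi_c^0$ and $\Pi_{c'}^0$, so they lie in the box. Hence
\[
D_y(q_{c-1},q_{c'+1})=\min_{p^0_c\subseteq p\in\Pi_c^0}\bigl(D_{c-1}(q_{c-1},p)+\xi(p)\bigr)+\min_{p^0_{c'}\subseteq q\in\Pi_{c'}^0}\bigl(\eta(q)+D_{c'}(q,q_{c'+1})\bigr),
\]
and $y$ splits.
\end{proof}

\begin{lemma}\label{lem:nosplit}
For every triple $(j,v,\sigma)$, the word $\alpha0\beta$ does not split.
\end{lemma}
\begin{proof}
For a word $y$ on $[r,r']$, let $\val{y}$ be the minimum of $D_y$ on $\Pi_r^{y_r}\times\Pi_{r'}^{y_{r'}}$. If $y$ splits, write $D_y(p,q)=\val y+\xi(p)+\eta(q)$ with $\min\xi=\min\eta=0$. Substituting this expression gives
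\[
\val{y'yy''}=\val{y'y}+\val{yy''}-\val y,\qquad\text{and}\qquad F(x)=\val{yy'y}-\val y\quad\text{if $x$ is the cyclic word $yy'$.}
\]
Suppose that $\alpha0\beta$ splits. By Claim~\ref{clm:diff}(ii) and Lemma~\ref{lem:test}(i), the words $\alpha x_b\beta$, $\beta x_e\gamma$, and $\gamma x_a\alpha$ then split for all bits $x_a,x_b,x_e$. For the cyclic word $x=x_a\alpha x_b\beta x_e\gamma$, the two identities yield
\begin{align*}
F(x)&=\val{\alpha x_b\beta x_e\gamma x_a\alpha x_b\beta}-\val{\alpha x_b\beta}\\
&=\val{\alpha x_b\beta x_e\gamma}+\val{\beta x_e\gamma x_a\alpha}+\val{\gamma x_a\alpha x_b\beta}-\val{\beta x_e\gamma}-\val{\gamma x_a\alpha}-\val{\alpha x_b\beta}.
\end{align*}
No term in the last line depends on all three bits. Hence $\Delta_a\Delta_b\Delta_eF(x)=0$, contradicting Claim~\ref{clm:diff}(i).
\end{proof}

Fix a center $j$. The word $y=\alpha0\beta$ of a triple $(j,v,\sigma)$ is framed. By Lemmas~\ref{lem:nosplit} and~\ref{lem:test}(ii), the sector $H_j$ contains a $P_j$--$P_{j+1}$ path
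\[
L_{v,\sigma}\subseteq W_{y^1}\setminus W_{y^0}.
\]
These paths cross each other like the lines of a grid. The exchange argument in the next proof follows the one used for pairs of cuts in~\cite{KR13}.

\begin{claim}\label{clm:grid}
For each $\sigma$, the paths $L_{v,\sigma}$ are pairwise vertex-disjoint. For all good $v$ and $v'$, the paths $L_{v,0}$ and $L_{v',1}$ share a vertex of $H_j-(P_j\cup P_{j+1})$.
\end{claim}
\begin{proof}
Let $v$ be lexicographically smaller than $v'$, and let $y$ and $z$ be the words $\alpha0\beta$ of $(j,v,\sigma)$ and $(j,v',\sigma)$. The first letter in which $v$ and $v'$ differ appears at two positions, $i^-\in I^-$ and $i^+\in I^+$. At both, $y^1$ has $0$ and $z^0$ has $1$. Strictly between them, these two addresses agree.

Put $A=W_{y^1}$ and $A'=W_{z^0}$. Then $A\setminus A'$ avoids $P_{i^-}\cup P_{i^+}$. Let $K$ be the part of $A\setminus A'$ in the sectors $H_{i^-},\dots,H_{i^+-1}$. It contains no terminal and has no edge to the rest of $A\setminus A'$. An edge from $K$ to $A\cap A'$, or to the complement of $A\cup A'$, is counted once on each side of
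\[
d(A\setminus K)+d(A'\cup K)\le d(A)+d(A').
\]
An edge from $K$ to $A'\setminus A$ is counted only on the right, and all other edges are unaffected. So the inequality holds, and $A\setminus K$ is a minimum cut. By the minimality of $A$, we get $K=\emptyset$. Thus $L_{v,\sigma}\subseteq A'$, while $L_{v',\sigma}$ avoids $A'$.

For $\sigma=0$, the letters at $j$ and $j+1$ are $0$ and $1$. Hence $L_{v,0}$ avoids $P_j^s\cup P_{j+1}^n$, and runs from $P_j^n$ to $P_{j+1}^s$. Likewise, $L_{v',1}$ avoids $P_j^n\cup P_{j+1}^s$, and runs from $P_j^s$ to $P_{j+1}^n$. Both paths lie in the same closed disk bounded by the unique cycle of $P_j\cup P_{j+1}$, and their ends alternate on this cycle. So they share a vertex, and this vertex lies on neither $P_j$ nor $P_{j+1}$.
\end{proof}

By Claim~\ref{clm:grid}, every center $j$ contributes at least $(2^{\ell-1})^2$ vertices strictly inside the face between $P_j$ and $P_{j+1}$. These faces are disjoint and $|J|\ge\ell/20$, so
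\[
|V(H)|\ge\frac{\ell}{20}\cdot4^{\ell-1}=\frac{k-19}{40}\cdot2^{k-21}.
\]
For even $k$ we again add an isolated terminal. This completes the proof of Theorem~\ref{thm:planar}.

\end{document}
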